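\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cw}{\mathcal W}
\newcommand{\cd}{\mathcal D}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.87\textwidth}#2\end{minipage}\end{equation}}

\title{Every graph without a subdivided binary tree\\ has a strongly maximal cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every graph with no subdivided infinite binary tree has a bipartition that is crossed by at least half of every cut. Every graph with no subdivided infinite clique has a bipartition that is crossed by at least half of every cut with a rayless side. The second statement does not extend to all cuts, even in graphs of maximum degree three.
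\end{abstract}

\section{Introduction}

Given a bipartition of the vertices of a graph, call a vertex set $W$ \emph{happy} if, among the edges leaving $W$, at least as many join different classes as do not. The bipartition is \emph{unfriendly} if all singletons are happy. If all vertex sets are happy, then the set $F$ of edges between the two classes is a \emph{strongly maximal cut}: it satisfies $|F'\sm F|\le|F\sm F'|$ for every cut $F'$. This is the notion of maximality used in infinite matching theory~\cite{ABGS,HRS}. (In~\cite{AR} the same words are used for the weaker property that all finite sets of vertices of finite degree are happy.)

In a finite graph the strongly maximal cuts are the maximum cuts, and this is why finite graphs have unfriendly partitions. For infinite graphs, attention has centred on the singletons and on the Unfriendly Partition Conjecture, the assertion that countable graphs have unfriendly partitions. Milner and Shelah~\cite{MS} found uncountable graphs that have none. Aharoni, Milner and Prikry~\cite{AMP} proved existence when only finitely many degrees are infinite. Bruhn, Diestel, Georgakopoulos and Spr\"ussel~\cite{BDGS} proved it for rayless graphs, and more generally for graphs containing no comb whose teeth have infinite degree. Berger~\cite{Berger} extended these results to all graphs containing no subdivision of $K_{\aleph_0}$. Aurichi and Real~\cite{AR} treated the countable graphs in which no ray has infinitely many vertices of finite degree as well as infinitely many of infinite degree.

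We show that in a rayless graph, of any cardinality, all vertex sets can be made happy at once. In fact it suffices to exclude the infinite binary tree $T_2$ rather than a ray:

\begin{theorem}\label{binary}
Every graph containing no subdivision of $T_2$ has a strongly maximal cut.
\end{theorem}

The same proof strengthens Berger's theorem under its own hypothesis, replacing single vertices by arbitrary vertex sets that span no ray:

\begin{theorem}\label{clique}
Every graph containing no subdivision of $K_{\aleph_0}$ has a bipartition in which every rayless vertex set is happy.
\end{theorem}

By~\cite{MS}, the hypothesis of Theorem~\ref{clique} cannot be omitted. One might hope for a strongly maximal cut in its conclusion, but this fails:

\begin{theorem}\label{example}
There is a one-ended graph of maximum degree $3$ that has no strongly maximal cut.
\end{theorem}

Together, Theorems~\ref{binary} and~\ref{example} determine which trees can take the place of the ray:

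\begin{corollary}\label{trees}
Let $H$ be a tree. All graphs containing no subdivision of $H$ have strongly maximal cuts if and only if $H$ has maximum degree at most $3$.
\end{corollary}

The proof in~\cite{BDGS} is an induction on Schmidt's rank~\cite{Schmidt}, which builds up rayless graphs by taking disjoint unions and adding finitely many vertices. We find a property of vertex sets that is preserved by these two operations and also by a third, which glues partial solutions along a normal spanning tree. The gluing works because the relevant boundary data are well-quasi-ordered. None of the existence theorems quoted above is used.

\section{Definitions and statement of main result}\label{secDef}

Our terminology is that of~\cite{Diestel}. Let $G=(V,E)$ be a graph. A \emph{partition} of a vertex set is a map from it to $\{0,1\}$. For a partition $\pi$ of $V$, let $F_\pi$ be the set of \emph{crossing} edges, those whose endvertices receive different values. The \emph{cut of} $W\subseteq V$ is the set $\delta(W)$ of edges with exactly one endvertex in $W$. Thus $W$ is happy in $\pi$ if $|\delta(W)\sm F_\pi|\le|\delta(W)\cap F_\pi|$, and in that case $|\delta(W)|\le2|\delta(W)\cap F_\pi|$. A set with an infinite cut is happy if and only if $|\delta(W)\cap F_\pi|=|\delta(W)|$. If all components of $G[W]$ are happy, then so is $W$.

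To \emph{flip} $W$ is to change the value of $\pi$ on $W$; this turns $F_\pi$ into $F_\pi\sd\delta(W)$. The \emph{surplus} of a finite edge set $B$ is $\sigma_\pi(B):=|B\cap F_\pi|-|B\sm F_\pi|$. Note that $\sigma_\pi(B)\ge\sigma_\pi(B\sd B')-|B'|$ for all finite $B,B'$.

An end is \emph{thin} if it does not contain infinitely many disjoint rays. We use three theorems of Halin~\cite{Halin65,Halin78}; see also~\cite[Chapter~8]{Diestel}. The number of disjoint rays in a thin end has a finite bound. A graph with an end that is not thin contains a subdivided hexagonal quarter grid. A connected graph containing no subdivided $K_{\aleph_0}$ has a normal spanning tree, that is, a rooted spanning tree $T$ in whose tree order the endvertices of every edge are comparable.

Given such a tree, put $\up x:=\{z:z\ge x\}$, and let $S_x$ be the set of vertices outside $\up x$ that have a neighbour in $\up x$. Then $\up x$ is connected, and $S_x$ is a finite set of vertices below $x$. If $x$ and $y$ are incomparable, no edge joins $\up x$ to $\up y$. Every end $\omega$ contains a unique ray $T_\omega\subseteq T$ starting at the root, and a ray in $\omega$ has a tail in $\up x$ if and only if $x\in T_\omega$.

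Our induction runs over families of vertex sets. Call a non-empty family $\cw$ of subsets of $V$ a \emph{system} if it is closed under taking subsets and contains the union of any two members whose cuts are finite. An edge set $F$ is \emph{ample} for $\cw$ if $|\delta(W)\sm F|\le|\delta(W)\cap F|$ for all $W\in\cw$. Supersets of ample sets are ample. A partition $\pi$ is \emph{optimal} for $\cw$ if $F_\pi$ is ample.

\begin{definition}
A system $\cw$ is \emph{repairable} if the following holds for every partition $\pi$ of $V$ and every infinite cardinal $\mu$. If $F_\pi$ can be made ample for $\cw$ by adding at most $\mu$ edges, then some partition $\pi'$ that is optimal for $\cw$ agrees with $\pi$ outside $\bigcup\cw$ and satisfies $|F_\pi\sm F_{\pi'}|\le\mu$.
\end{definition}

Finite defects can always be repaired. The idea of the next lemma comes from~\cite[Lemma~3]{AMP}.

\begin{lemma}\label{finite}
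Let $\cw$ be a system and $\pi$ a partition. Suppose that the members of $\cw$ with infinite cuts are happy, and that the surpluses of the finite cuts of members of $\cw$ are bounded below. Then flipping some member of $\cw$ with a finite cut makes $\pi$ optimal for $\cw$. This applies in particular if $F_\pi$ can be made ample by adding finitely many edges.
\end{lemma}

\begin{proof}
Obtain $\pi'$ by flipping a set $W\in\cw$ whose cut is finite and has least surplus. Members of $\cw$ with infinite cuts stay happy. If $W'\in\cw$ has a finite cut, then $W\sd W'\in\cw$, and $\sigma_{\pi'}(\delta(W'))=\sigma_\pi(\delta(W\sd W'))-\sigma_\pi(\delta(W))\ge0$. Finally, if adding $m<\aleph_0$ edges makes $F_\pi$ ample, then the members with infinite cuts are happy and all the surpluses concerned are at least $-2m$.
\end{proof}

The following lemma will let us add either a vertex or a thin end.

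\begin{lemma}\label{extend}
Let $\cw'\subseteq\cw$ be systems and $k$ an integer such that $\cw\sm\cw'$ does not contain $k+1$ disjoint sets. If $\cw'$ is repairable, then so is $\cw$.
\end{lemma}

\begin{proof}
Let $\pi$ and $\mu$ be as in the definition of repairability for $\cw$. We define partitions $\pi_1,\pi_2,\dots$ that are optimal for $\cw'$ and agree with $\pi$ outside $\bigcup\cw$, and whose sets $F_n:=F_{\pi_n}$ satisfy $|F_\pi\sm F_n|\le\mu$. The first exists because $\cw'$ is repairable.

Suppose that some $W_n\in\cw$ is unhappy in $\pi_n$ and has a cut of infinite size $\lambda_n$. Then $L:=\delta(W_n)\cap F_n$ has size less than $\lambda_n$. As $F_n$ can be made ample for $\cw$ by adding at most $\mu$ edges, we have $\lambda_n\le|L|+\mu$ and hence $\lambda_n\le\mu$. After flipping $W_n$, the set of crossing edges is $(F_n\cup\delta(W_n))\sm L$, and adding $L$ makes it ample for $\cw'$. Apply Lemma~\ref{finite} if $L$ is finite, and the repairability of $\cw'$ with the cardinal $|L|$ otherwise. This gives $\pi_{n+1}$ with
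\begin{equation}\label{step}
|(F_n\cup\delta(W_n))\sm F_{n+1}|<\lambda_n .
\end{equation}

We claim that this process stops. Suppose not, and call $m$ a \emph{record} if $\lambda_m\ge\lambda_j$ for all $j<m$. After discarding finitely many terms and renumbering, we may assume that there are infinitely many records. Indeed, either some tail of $(\lambda_n)$ has no largest term, or the largest terms of the tails are eventually constant. If $m$ is a record, then by~\eqref{step} the sets $F_1\sm F_j$ $(j\le m)$ and $\delta(W_j)\sm F_m$ $(j<m)$ have size less than $\lambda_m$. Hence
\begin{equation}\label{record}
|\delta(W_j)\cap F_1|<\lambda_m\quad(j\le m),\qquad
|\delta(W_j)\cap\delta(W_m)|<\lambda_m\quad(j<m).
\end{equation}

We go through the records while dividing $V$ into finitely many parts. One part is \emph{special}, and the others lie in $\cw\sm\cw'$. Initially $V$ is the only part. When we reach a record $m$, the cuts of all parts will be contained in $\bigcup_{j<m}\delta(W_j)$. So by~\eqref{record} some part $Z$ contains both endvertices of $\lambda_m$ edges of $\delta(W_m)$. Replace $Z$ by $Z\cap W_m$ and $Z\sm W_m$, making the latter special if $Z$ was. The cuts of the two new parts have at least $\lambda_m$ edges, and by~\eqref{record} fewer than $\lambda_m$ of these lie in $F_1$. Both parts are therefore unhappy in $\pi_1$, so neither lies in $\cw'$. A new part that is not special is a subset of a member of $\cw$, and so lies in $\cw\sm\cw'$. After $k+1$ records we have $k+1$ disjoint sets in $\cw\sm\cw'$, a contradiction.

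So in some $\pi_n$ all members of $\cw$ with infinite cuts are happy. Choose as many disjoint sets $Z_1,\dots,Z_l\in\cw\sm\cw'$ with finite cuts as possible, and let $W\in\cw$ have a finite cut. By the maximality of $l$, the system $\cw'$ contains $W\sm\bigcup_iZ_i$, and for each $i$ it contains $Z_i\cap W$ or $Z_i\sm W$. Hence $W\sd Z\in\cw'$ for a union $Z$ of some of the $Z_i$. It follows that $\sigma_{\pi_n}(\delta(W))\ge-\sum_i|\delta(Z_i)|$, and Lemma~\ref{finite} completes the proof.
\end{proof}

Let $\Omega$ be a set of ends. A vertex set $W$ is \emph{$\Omega$-small} if every ray in $G[W]$ belongs to an end in $\Omega$. The $\Omega$-small subsets of a set $X\subseteq V$ form a system $\cw_\Omega(X)$, since a ray uses only finitely many edges of a finite cut. We call $X$ \emph{$\Omega$-good} if $\cw_\Omega(Y)$ is repairable for every $Y\subseteq X$. The empty set is $\Omega$-good, and subsets of $\Omega$-good sets are $\Omega$-good.

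\begin{lemma}\label{good}
\begin{enumerate}[\rm(i)]
\item A union of disjoint $\Omega$-good sets with no edges between them is $\Omega$-good.
\item The union of an $\Omega$-good set and a finite set is $\Omega$-good.
\item If $\omega\in\Omega$ is thin, then every $(\Omega\sm\{\omega\})$-good set is $\Omega$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $Y=\bigcup_iY_i$ with $Y_i$ contained in the $i$th set, and suppose that adding at most $\mu$ edges makes $F_\pi$ ample for $\cw_\Omega(Y)$. At most $\mu$ of the $Y_i$ are incident with these edges. For the other $Y_i$, the partition $\pi$ is already optimal for $\cw_\Omega(Y_i)$. No edge is incident with two of the $Y_i$, so we may repair the former independently, losing at most $\mu$ crossing edges in all. The result is optimal, as every connected subset of $Y$ lies in one $Y_i$. Statements (ii) and (iii) follow from Lemma~\ref{extend}, taking for $k$ the size of the finite set and the maximum number of disjoint rays in $\omega$, respectively.
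\end{proof}

With Schmidt's rank, (i) and (ii) already prove Theorem~\ref{binary} for rayless graphs; they play the role of~\cite[Theorem~2.3]{BDGS}.

Call a set of ends \emph{scattered} if each of its non-empty subsets contains an end that is separated from all other ends of that subset by one finite vertex set. Like the main result of~\cite{BDGS}, ours allows part of the partition to be prescribed.

\begin{theorem}\label{main}
Let $G=(V,E)$ be a graph, and let $U\subseteq V$ be such that $G-U$ contains no subdivision of $K_{\aleph_0}$. Let $\Omega$ be a countable union of scattered sets of thin ends of $G-U$. Then every partition of $U$ extends to a partition of $V$ in which every $\Omega$-small subset of $V\sm U$ is happy.
\end{theorem}

Theorem~\ref{clique} is the case $U=\Omega=\emptyset$. To deduce Theorem~\ref{binary}, let $G$ contain no subdivided $T_2$; we may assume that $G$ is connected. Both $K_{\aleph_0}$ and the hexagonal quarter grid contain a subdivided $T_2$. So $G$ contains no subdivided $K_{\aleph_0}$, all its ends are thin, and it has a normal spanning tree $T$. Suppose that some non-empty set $\Omega'$ of ends has no element that is finitely separated from the rest. Then every vertex on one of the rays $T_\omega$ $(\omega\in\Omega')$ lies on at least two of them, so their union contains a subdivided $T_2$. Hence the set of all ends of $G$ is scattered, and we may take it as $\Omega$. Then every vertex set is $\Omega$-small.

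We prove Theorem~\ref{main} in Section~\ref{secMain}, and Theorem~\ref{example} and Corollary~\ref{trees} in Section~\ref{secEx}.

\section{Proof of the main result}\label{secMain}

In this section $G=(V,E)$ is a connected graph containing no subdivided $K_{\aleph_0}$, and $T$ is a normal spanning tree of $G$ with root $r$. Let $\Omega$ be a countable union of scattered sets of ends, not necessarily thin. We omit the prefix $\Omega$ from `small' and `good' when it is clear.

We first choose a \emph{base} $b(\omega)\in T_\omega$ for every $\omega\in\Omega$, so that each vertex is the base of only finitely many ends. Write $\Omega$ as a disjoint union of scattered sets $\Omega_1,\Omega_2,\dots$, and exhaust each $\Omega_i$ by transfinite recursion. At each step, pick an end $\omega$ that is finitely separated from the other remaining ends of $\Omega_i$. Choose $b(\omega)$ at height at least $i$, and so high on $T_\omega$ that it lies on $T_{\omega'}$ for no other remaining $\omega'$. Then $b$ is injective on each $\Omega_i$, and hence finite-to-one on $\Omega$. For a vertex $v$ put $b(v):=v$.

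A vertex $v$ is \emph{present at} $x$ if $v\in S_x$, and an end $\omega\in\Omega$ is \emph{present at} $x$ if $b(\omega)\le x\in T_\omega$. A vertex or end that is present at $x$ and at $z\ge x$ is also present at all vertices between them.

\begin{lemma}\label{glue}
Suppose that $X\subseteq V$ is not good. Then there are a vertex $x$, an element $t\in X\cup\Omega$ present at $x$, and a set $Y\subseteq X\cap\up x$ that is not good, such that $Y\cap\up z$ is good for every $z\ge x$ at which $t$ is not present.
\end{lemma}

\begin{proof}
Passing to a subset, we may assume that $\cw_\Omega(X)$ is not repairable. Let the partition $\pi_0$ and the cardinal $\mu$ witness this, and put $F_0:=F_{\pi_0}$. Assuming that there are no $x,t,Y$ as stated, we shall repair $\pi_0$ and so obtain a contradiction. We say `optimal on $D$' for `optimal for $\cw_\Omega(D)$'.

\medskip\noindent\emph{Regions.}
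For every vertex $x$ we define a set $R_x$. If no element of $X\cup\Omega$ is present at $x$, let $R_x:=\{x\}$. Otherwise choose such an element $t_x$ whose base is lowest, and let $R_x$ be the set of all $z\ge x$ at which $t_x$ is present. The \emph{exits} of $x$ are the minimal elements of $\up x\sm R_x$. Thus $\up x$ is the disjoint union of $R_x$ and the sets $\up y$ for the exits $y$ of $x$, and $S_y\subseteq R_x\cup S_x$ for every exit $y$.

Put $V_x:=\up x\cup S_x$. Let $E_x$ be the set of edges with an endvertex in $\up x$, and write $\delta_x(W):=\delta(W)\cap E_x$. Then $E_x$ is the disjoint union of the sets $E_y$ for the exits $y$ of $x$ and a set $E'_x$ of edges with both endvertices in $R_x\cup S_x$.

An \emph{exit sequence} is an infinite sequence $x_0,x_1,\dots$ in which each $x_{n+1}$ is an exit of $x_n$. We claim that
\claim{drop}{no element of $X\cup\Omega$ is present at infinitely many terms of an exit sequence.}
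If $t$ were, then it would be present at $x_n$ for all large $n$. For these $n$ we would have $b(t_{x_n})\le b(t)$, which leaves only finitely many possibilities for $t_{x_n}$. But the $t_{x_n}$ are distinct, since $t_{x_n}$ is not present at any $x_m$ with $m>n$.

Let $(\cd_x)_{x\in V}$ be the smallest families of vertex sets such that $\emptyset\in\cd_x$, and such that $(X\cap R_x)\cup\bigcup_yD_y\in\cd_x$ whenever $D_y\in\cd_y$ for every exit $y$ of $x$. By induction along this definition, $\cd_x$ consists of subsets of $X\cap\up x$ and is closed under finite unions. Moreover,
\claim{Dgood}{every set in $\cd_x$ is good.}
Indeed, let $D=(X\cap R_x)\cup\bigcup_yD_y$ with all $D_y$ good. If no element of $X\cup\Omega$ is present at $x$, then $D$ is good by Lemma~\ref{good}. Otherwise $D$ is good because $x,t_x,D$ would satisfy the assertion of the lemma if it were not.

\medskip\noindent\emph{Types.}
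A \emph{passage through} $\up x$ is a path of length at least $2$ whose endvertices lie in $S_x$ and whose inner vertices lie in $\up x$. For $W\subseteq X$, let $P_x(W)$ be the graph on $W\cap S_x$ in which two vertices are adjacent if $G[W]$ contains a passage through $\up x$ between them. A \emph{pattern} at $x$ is a graph on a subset of $X\cap S_x$; there are finitely many. For $D\in\cd_x$ and a pattern $P$, let $\cw_x(D,P)$ consist of the small sets $W\subseteq D\cup V(P)$ for which $P_x(W)$ is a spanning subgraph of $P$. This family contains $V(P)$.

Let $c_x(P)$ be the least value of $|\delta_x(W)|$ over all $W\in\cw_x(D,P)$ and all $D\in\cd_x$, and let $Z_{x,P}$ be a set attaining it. Let $\cd_x^+$ consist of those $D\in\cd_x$ with $Z_{x,P}\in\cw_x(D,P)$ for all $P$. As $\cd_x$ is closed under finite unions, $\cd_x^+$ is not empty.

Let $\rho$ be optimal on $D\in\cd_x^+$, let $W\in\cw_x(D,P)$, and write $Z:=Z_{x,P}$. The sets $W\sm Z$ and $Z\sm W$ are small subsets of $D$, so they are happy in $\rho$. Their cuts lie in $\delta_x(W)\cup\delta_x(Z)$, so each has at most $2(|\delta_x(W)\cap F_\rho|+c_x(P))$ edges. Together with $\delta_x(Z)$ these two cuts cover $\delta_x(W)$. Therefore
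\begin{equation}\label{size}
|\delta_x(W)|\le5c_x(P)+4|\delta_x(W)\cap F_\rho| .
\end{equation}
If $\delta_x(W)$ is finite, then so is $\delta_x(Z)$. Every ray in $W\sd Z$ then has a tail in $W$ or in $Z$, so $W\sd Z$ is a small subset of $D$ and hence happy. Its cut is $\delta_x(W)\sd\delta_x(Z)$, and thus
\begin{equation}\label{bounded}
\sigma_\rho(\delta_x(W))\ge-c_x(P).
\end{equation}

Call a partition $\rho$ of $V$ \emph{admissible at} $x$ if it agrees with $\pi_0$ outside $X$ and $|(F_0\cap E_x)\sm F_\rho|\le\mu$. If $\rho$ is admissible at $x$ and optimal on $D\in\cd^+_x$, its \emph{type} $\tau_x(\rho,D)$ consists of the following data:
\begin{itemize}
\item the restriction of $\rho$ to $S_x$, and whether or not $F_0\cap E_x\subseteq F_\rho$;
\item for every pattern $P$, the least value $\ell(P)$ of $|\delta_x(W)\cap F_\rho|$ over all $W\in\cw_x(D,P)$;
\item for every pattern $P$ with $c_x(P)$ finite, the least value $\psi(P)$ of $\sigma_\rho(\delta_x(W))$ over all $W\in\cw_x(D,P)$ with $\delta_x(W)$ finite.
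\end{itemize}
By~\eqref{bounded}, $\psi(P)$ exists and is at least $-c_x(P)$. Write $\tau\le\tau'$ if these types agree in the first item and no $\ell(P)$ or $\psi(P)$ is larger in $\tau$ than in $\tau'$. The types at $x$ then lie in a finite disjoint union of finite products of well-ordered sets. Hence they are well-quasi-ordered, and there is no infinite strictly decreasing sequence of down-closed sets of types.

For $D\in\cd_x^+$, let $O_x(D)$ be the down-closure of the set of all types $\tau_x(\rho,D)$. If $D\subseteq D'$, then a partition that is optimal on $D'$ is optimal on $D$, and the minima above can only be larger for $D$ than for $D'$. Thus $O_x(D')\subseteq O_x(D)$. For every $x$ fix $D_x\in\cd_x^+$ with $O_x(D_x)$ minimal under inclusion, and put
\[
D_x^*:=D_x\cup(X\cap R_x)\cup\bigcup\{D_y:y\text{ is an exit of }x\}.
\]
Then $D_x^*\in\cd_x^+$, and $O_x(D^*_x)=O_x(D_x)$ by minimality.

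\medskip\noindent\emph{The partition.}
Let the \emph{nodes} be $r$ and, recursively, all exits of nodes. The sets $R_x$ of the nodes partition $V$, and their sets $E'_x$ partition $E$. For every node $x$ we choose a partition $\rho_x$ that is admissible at $x$ and optimal on $D_x^*$. For the root it exists by~\eqref{Dgood}. Given $\rho_x$ and an exit $y$ of $x$, the type $\tau_y(\rho_x,D_y)$ lies in $O_y(D_y)=O_y(D_y^*)$. So we can choose $\rho_y$ with
\begin{equation}\label{dominate}
\tau_y(\rho_x,D_y)\le\tau_y(\rho_y,D_y^*).
\end{equation}
Let $\pi$ agree with $\rho_x$ on $R_x$ for every node $x$. By~\eqref{dominate} and induction, it also agrees with $\rho_x$ on $S_x$. Hence $F_\pi\cap E'_x=F_{\rho_x}\cap E'_x$.

Clearly $\pi$ agrees with $\pi_0$ outside $X$. Call a node $x$ \emph{lossy} if $F_0\cap E_x\not\subseteq F_{\rho_x}$. If an exit $y$ of a node $x$ is lossy, then $F_0\cap E_y\not\subseteq F_{\rho_x}$ by~\eqref{dominate}. So only lossy nodes have lossy exits, and each has at most $\mu$ of them. There are thus at most $\mu$ lossy nodes, and $|F_0\sm F_\pi|\le\mu$. It remains to show that $\pi$ is optimal on $X$.

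\medskip\noindent\emph{Optimality.}
Fix a connected small set $W\subseteq X$. We claim that
\claim{wf}{there is no exit sequence $x_0,x_1,\dots$ with $W\cap V_{x_n}\ne\emptyset$ for all $n$.}
Suppose there is one. The sets $V_{x_n}$ decrease, and by~\eqref{drop} each of the finitely many vertices of $X\cap S_{x_n}$ lies outside $V_{x_m}$ for large $m$. So we can pick $w_n\in W\cap\up{x_n}$ for every $n$. By the star-comb lemma~\cite[Chapter~8]{Diestel}, $G[W]$ contains a subdivided infinite star whose leaves are among the $w_n$, or a comb whose teeth are. For each $n$, all but finitely many of these leaves or teeth lie in $\up{x_n}$, and $S_{x_n}$ is finite. Hence the centre of the star lies in $S_{x_n}$ for all large $n$, or the spine of the comb has a tail in every $\up{x_n}$. In the latter case the end of the spine, which lies in $\Omega$, is present at $x_n$ for all large $n$. Both cases contradict~\eqref{drop}.

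For cardinals $\alpha,\beta$ write $\alpha\lesssim\beta$ if $\alpha\le k\beta$ for some positive integer $k$. This relation is transitive. It is preserved by arbitrary sums, because a finite sum has only finitely many non-zero terms.

For a node $x$ put $P_x:=P_x(W)$ and $L_x:=|\delta_x(W)\cap F_\pi|$, and let $\ell_x$ and $\psi_x$ be the entries of $\tau_x(\rho_x,D_x^*)$. We prove the following for every node $x$:
\begin{enumerate}[(a)]
\item $W\cap\up x$ is contained in a member of $\cd_x$, and hence $c_x(P_x)\le|\delta_x(W)|$;
\item $L_x\ge\ell_x(P_x)$;
\item $|\delta_x(W)|\lesssim c_x(P_x)+L_x$;
\item if $\delta_x(W)$ is finite, then $\sigma_\pi(\delta_x(W))\ge\psi_x(P_x)$.
\end{enumerate}
These statements are trivial if $W\cap V_x=\emptyset$. By~\eqref{wf} it therefore suffices to prove them for $x$ assuming that they hold for all exits $y$ of $x$. For (a) this is immediate from the definition of $\cd_x$.

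For the others we replace the parts of $W$ above the exits. Given any sets $W'_y\in\cw_y(D_y,P_y)$, put $W':=(W\cap(R_x\cup S_x))\cup\bigcup_yW'_y$. Since $W'_y\cap S_y=W\cap S_y$, the set $\delta_x(W')$ is the disjoint union of $\delta(W)\cap E'_x$ and the sets $\delta_y(W'_y)$. We claim that
\begin{equation}\label{replace}
W'\in\cw_x(D_x^*,P_x).
\end{equation}
Every passage through some $\up y$ in $G[W']$ can be replaced by one in $G[W]$ with the same endvertices. Hence $P_x(W')$ is a spanning subgraph of $P_x$. To see that $W'$ is small, consider a ray $Q$ in $G[W']$. If $Q$ has a tail in some $\up y$, then its end lies in $\Omega$ because $W'_y$ is small. Otherwise $Q$ meets $R_x$ infinitely often, and we may assume that it starts in $R_x$ and avoids $S_x$. It contains only finitely many passages through each $\up y$. Replacing them all yields a walk in $G[W]$ that visits every vertex finitely often and meets $Q$ in infinitely many vertices. This walk contains a ray equivalent to $Q$, so again the end of $Q$ lies in $\Omega$. This proves~\eqref{replace}.

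Now choose each $W'_y$ so as to minimize $|\delta_y(W'_y)\cap F_{\rho_x}|$. By~\eqref{dominate} and (b) for $y$, this number is at most $\ell_y(P_y)\le L_y$. Summing, we obtain $|\delta_x(W')\cap F_{\rho_x}|\le L_x$, which with~\eqref{replace} proves (b). Using (c) for the exits, then the inequalities $c_y(P_y)\le|\delta_y(W'_y)|$, and finally~\eqref{size}, we get
\[
|\delta_x(W)|\lesssim|\delta(W)\cap E'_x|+\sum_y\bigl(c_y(P_y)+L_y\bigr)
\le|\delta_x(W')|+L_x\lesssim c_x(P_x)+L_x .
\]
This proves (c).

For (d), let $\delta_x(W)$ be finite; we choose the $W'_y$ anew. By (a), all the $c_y(P_y)$ are finite. If $\delta_y(W)=\emptyset$, then $c_y(P_y)=0$, and we take $W'_y:=Z_{y,P_y}$, so that $\delta_y(W'_y)=\emptyset$. For each of the finitely many other exits, choose $W'_y$ with $\delta_y(W'_y)$ finite and of least surplus in $\rho_x$. By~\eqref{dominate} and (d) for $y$, this surplus is at most $\psi_y(P_y)\le\sigma_\pi(\delta_y(W))$. Then $\delta_x(W')$ is finite, and $\psi_x(P_x)\le\sigma_{\rho_x}(\delta_x(W'))\le\sigma_\pi(\delta_x(W))$ by~\eqref{replace}. This proves (d).

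At the root we have $S_r=\emptyset$ and $E_r=E$. So $c_r(P_r)=0$, and $\psi_r(P_r)\ge0$ by~\eqref{bounded}. Hence $W$ is happy in $\pi$, by (c) if $\delta(W)$ is infinite and by (d) if it is finite. As $W$ was an arbitrary connected small subset of $X$, the partition $\pi$ is optimal on $X$. This contradicts the choice of $\pi_0$ and $\mu$.
\end{proof}

Iterating Lemma~\ref{glue} confines any failure of goodness to a single end.

\begin{lemma}\label{oneend}
If $X\subseteq V$ is not good, then there are an end $\omega\in\Omega$ and a set $Y\subseteq X$ that is not good, such that $Y\cap\up z$ is good for every $z\notin T_\omega$.
\end{lemma}

\begin{proof}
Put $Y_0:=X$, and let $x_n,t_n,Y_n$ be obtained by applying Lemma~\ref{glue} to $Y_{n-1}$. If some $t_n$ is an end, then $t_n$ and $Y_n$ are as required. So suppose that all the $t_n$ are vertices. Since $t_{n+1}\in Y_n\subseteq\up{x_n}$, we have $t_n<x_n\le t_{n+1}$. For $m\ge n$ the set $Y_n\cap\up{x_m}$ contains $Y_m$, so it is not good, and therefore $t_n\in S_{x_m}$.

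The sets $\up{x_m}$ are connected, and they avoid any given finite set when $m$ is large. So any two of the $t_n$ are joined by a path whose inner vertices avoid any given finite set. Choosing branch vertices among the $t_n$ and such paths greedily, we obtain a subdivided $K_{\aleph_0}$ in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Delete $U$, and for every edge $uv$ with $u\in U$ and $v\notin U$ attach a new leaf to $v$, prescribing for it the value of $u$. This does not change the problem, and it creates neither new ends nor a subdivided $K_{\aleph_0}$. Treating the components separately, we may thus assume that $G$ and $\Omega$ are as in this section, with all ends in $\Omega$ thin. It suffices to show that $V$ is $\Omega$-good. For then we can extend the given partition of $U$ arbitrarily and repair it for $\cw_\Omega(V\sm U)$, using any infinite $\mu\ge|E|$.

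Suppose that $V$ is not $\Omega$-good. Let $\omega$ and $Y$ be given by Lemma~\ref{oneend}, and put $\Omega':=\Omega\sm\{\omega\}$. By Lemma~\ref{good}(iii), $Y$ is not $\Omega'$-good. Applying Lemma~\ref{oneend} to $\Omega'$ and $Y$, we find $\omega'\in\Omega'$ and a set $Y'\subseteq Y$ that is not $\Omega'$-good, although $Y'\cap\up z$ is $\Omega'$-good for every $z\notin T_{\omega'}$.

If $z\notin T_\omega$, then $\up z$ contains no ray of $\omega$, so its subsets are $\Omega'$-good if and only if they are $\Omega$-good. Hence $Y'\cap\up z$ is $\Omega'$-good for every $z$ outside the finite set $K:=V(T_\omega\cap T_{\omega'})$. Taking the union over the minimal vertices $z$ outside $K$, we see from Lemma~\ref{good}(i) that $Y'\sm K$ is $\Omega'$-good. By Lemma~\ref{good}(ii), so is $Y'$, a contradiction.
\end{proof}

\section{A graph with no strongly maximal cut}\label{secEx}

We now prove Theorem~\ref{example}. It shows that the ends in Theorem~\ref{main} must be assumed thin, even when there is only one. The construction uses a device known from the study of locally maximal cuts in finite graphs~\cite{SY}: with rapidly growing edge weights, such a cut can be made to evaluate a Boolean circuit.

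\begin{proof}[Proof of Theorem~\ref{example}]
Take variables $a_{n,i},d_{n,i}$ for $1\le i\le n$ and $p_{n,i},q_{n,i},y_{n,i}$ for $1\le i<n$, with values in $\{-1,1\}$. Writing $\maj$ for the majority value, consider the following equations for all $1\le i<n$:
\begin{align*}
a_{n-1,i}&=a_{n,i},\\
p_{n,i}&=\maj(d_{n,i},\,a_{n,n},\,d_{n,n}),&
q_{n,i}&=\maj(d_{n,i},\,-a_{n,n},\,-d_{n,n}),\\
y_{n,i}&=\maj(a_{n,i},\,p_{n,i},\,q_{n,i}),&
d_{n-1,i}&=\maj(-y_{n,i},\,p_{n,i},\,q_{n,i}).
\end{align*}
Every variable $u$ is the left-hand side of exactly one equation. Call the variables on the right of that equation the \emph{inputs} of $u$. Each variable is an input of only finitely many others. Repeatedly passing from a variable to one of which it is an input always comes to a halt. So we can define $w(v):=1+\sum w(u)$ recursively, the sum being over all $u$ that have $v$ as an input.

Let $M$ be the locally finite multigraph on the variables in which every $u$ is joined to each of its inputs by $w(u)$ parallel edges. These edges are \emph{negative} if the input is negated in the equation for $u$, and \emph{positive} otherwise. An assignment of values \emph{satisfies} a positive edge if its endvertices get the same value, and a negative edge if they get different values. It \emph{violates} all other edges. We claim that
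\claim{signed}{for every assignment, some set $A$ of variables has more violated than satisfied edges in its cut.}
Suppose first that the equation for some $u$ fails. Then, among the edges from $u$ to its inputs, the violated ones outnumber the satisfied ones by at least $w(u)$. There are only $w(u)-1$ other edges at $u$, so $A=\{u\}$ will do.

Now suppose that all the equations hold. Then $a_{n,i}=:a_i$ does not depend on $n$. Call $n\ge2$ \emph{exceptional} if $d_{n,n}=a_n$. If $n$ is not exceptional, then $p_{n,i}=q_{n,i}=d_{n,i}$ and hence
\[
y_{n,i}=d_{n-1,i}=d_{n,i}\qquad(i<n).
\]
If $n$ is exceptional, then $p_{n,i}=-q_{n,i}$, so $y_{n,i}=a_i$ and $d_{n-1,i}=-a_i$ for all $i<n$. In that case, downward induction shows that $d_{m,i}=-a_i$ whenever $i\le m<n$, and that no $m<n$ is exceptional. So there is at most one exceptional number.

Choose $i\ge2$ so that no $n\ge i$ is exceptional. Then $y_{n,i}=d_{i,i}=-a_i$ for all $n>i$. The cut of $A:=\{a_{n,i}:n\ge i\}$ consists of finitely many edges at $a_{i,i}$ and the infinitely many positive edges $a_{n,i}y_{n,i}$ with $n>i$. All of the latter are violated. This proves~\eqref{signed}.

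To reduce the degrees, define a finite graph $B_m$ for every $m\ge1$. Start from the $2m\times2m$ grid and add $m$ \emph{terminals}, joining the $j$th to the first vertices of columns $2j-1$ and $2j$. Split every vertex of degree $4$ into two adjacent vertices of degree $3$, and then subdivide every edge once. The graph $B_m$ is connected and bipartite, has maximum degree at most $3$, and its terminals have degree $2$ and lie in the same class. The rows become $2m$ disjoint connected subgraphs. The columns, each extended to its terminal, become $2m$ edge-disjoint connected subgraphs, and each of them meets every row. We claim that
\claim{rigid}{every non-empty cut of $B_m$ has more edges than one of its sides has terminals.}
This is clear if every row contains an edge of the cut. Otherwise some row lies on one side. Then both columns of every terminal on the other side contain an edge of the cut, and~\eqref{rigid} follows.

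Obtain $G$ from $M$ by replacing every vertex of degree $m$ by a copy of $B_m$, with one terminal for each incident edge. Join the two terminals of a negative edge by a path of length $1$, and those of a positive edge by a path of length $2$. Then $G$ has maximum degree $3$. For every $n\ge2$, the variables with first index at least $n$ span a connected subgraph of $M$ that misses only finitely many vertices. Hence $M$ and $G$ have exactly one end.

Suppose that all vertex sets of $G$ are happy in a partition $\pi$. As $B_m$ is bipartite, the non-crossing edges of any of its copies form a cut of that copy. This cut is empty, since otherwise one of its sides would be unhappy by~\eqref{rigid}. So all terminals of a copy lie in the same class of $\pi$, and this defines an assignment of values to the variables. The path replacing a violated edge contains a non-crossing edge.

Let $A$ be as in~\eqref{signed}, and let $W$ consist of the copies replacing the vertices in $A$, together with some midpoints of paths. We can choose these midpoints so that $\delta(W)$ consists of exactly one edge from each path that replaces an edge leaving $A$, and so that this edge is non-crossing whenever the replaced edge is violated. Then $W$ is unhappy, a contradiction.
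\end{proof}

\begin{proof}[Proof of Corollary~\ref{trees}]
If $H$ has maximum degree at most $3$, then it is a subgraph of the $3$-regular tree, of which $T_2$ is a subdivision. A graph containing no subdivided $H$ then contains no subdivided $T_2$, and Theorem~\ref{binary} applies. If $H$ has a vertex of degree at least $4$, then the graph of Theorem~\ref{example} contains no subdivision of $H$.
\end{proof}

We have not been able to decide whether Theorem~\ref{main} holds for arbitrary sets of thin ends. In particular, we do not know whether every graph all of whose ends are thin has a strongly maximal cut.

\end{document}
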